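\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,stmaryrd}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\mix}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\Sh}{\cat{Sh}}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\Ss}{{\mathscr S}}
\newcommand{\U}{{\mathscr U}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\W}{{\mathscr W}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
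\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Lex colimits and embeddings into presheaf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner and Lack showed that a small category which is exact for a class $\Phi$ of
lex-weights embeds fully into a topos. We determine when the topos may be taken to be
a presheaf category. For categories enriched in sets, posets, groupoids, categories,
$n$-categories or abelian groups, and for any set $\Phi$, this is always possible just
when $\Phi$-lex-colimits commute with non-empty products in the base. Over the
cartesian bases in this list, there are always enough models in the base just when
these colimits commute with ultraproducts. We thereby obtain two-dimensional forms of
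the theorems of Barr and Deligne, and find the exact range of the classical ones. Over
an arbitrary base, both directions of the first equivalence fail.
\end{abstract}

\maketitle

\section{Introduction}

An embedding theorem turns a list of exactness axioms into a method of proof: a
statement of the right shape need only be checked in some standard category. The
theorems of Freyd and Mitchell~\cite{Mitchell} for abelian categories, and of
Barr~\cite{Barr86} for regular ones, give full embeddings into presheaf categories, and
so reduce such statements to calculations with abelian groups or sets. Deligne's theorem
does the same for coherent categories, by way of a functor which is merely conservative.
Garner and Lack~\cite{GL} found one embedding theorem covering these structures and many
others. To each base of enrichment $\V$ and each class $\Phi$ of weights for lex colimits
they attach a notion of \emph{$\Phi$-exact} category, and their Theorem~4.1 embeds every
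small $\Phi$-exact category fully into a \emph{$\V$-topos}, that is, a left exact
localisation of a presheaf category. This conclusion is weaker than the classical ones,
since a $\V$-topos need have no points, and so need not let us calculate in $\V$ at all.

Our aim is to find out exactly when the stronger conclusions hold. The answer can be
read off from the behaviour of $\Phi$-lex-colimits in $\V$ itself. Let $\V$ be the category
of sets, posets, groupoids, categories, strict $n$-categories or abelian groups, and let
$\Phi$ be any small set of lex-weights. We prove that \emph{every small $\Phi$-exact category
admits a full $\Phi$-exact embedding into a presheaf category if and only if
$\Phi$-lex-colimits commute with non-empty products in $\V$}. For the bases other than
abelian groups, we also prove that \emph{every small $\Phi$-exact category admits a
conservative $\Phi$-exact functor into a presheaf category if and only if
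$\Phi$-lex-colimits commute with ultraproducts in $\V$}. Whatever $\Phi$ may be, there is
always a conservative $\Phi$-exact functor into the $\V$-valued sheaves on a complete
Boolean algebra.

The positive halves of these statements hold for a wider range of bases, which we call
\emph{tame}. For $\V=\cat{Cat}$ they give a Barr embedding theorem for each of the three
kinds of regular and exact $2$-category of Bourke and Garner~\cite{BG}, and a Deligne
theorem when finite coproducts are added. The converse halves are of interest already
for $\V=\cat{Set}$. They say that Barr's theorem extends to no exactness notion beyond
exact categories with a strict initial object, and Deligne's to none beyond pretoposes.
Thus, for instance, it is impossible to embed all small adhesive categories fully into
presheaf categories while preserving their structure.

One would like the first equivalence to hold over every base admitted in~\cite{GL}. We
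show that it does not: each direction fails for a suitable finite lattice $\V$. Some
hypothesis on the base is therefore needed, though we do not claim that ours is the
weakest possible. We also leave undetermined the range of the conservative form of the
theorem when $\V=\cat{Ab}$.

The closest earlier results are the enriched Barr theorems of Chikhladze~\cite{Chi} and
of Lack and Tendas~\cite{LT}. These concern coequalisers of kernel-pairs. The first asks
that regular epimorphisms be stable under all finite cotensors; the second asks that $\V$
be a symmetric monoidal finitary quasivariety, which excludes $\cat{Cat}$. For
poset-enriched regular categories with enough projectives, see Marqu\`es and
Reggio~\cite{MR}. Shulman~\cite{Shulman} extends the theory of~\cite{GL} in a different
direction, to large sites over $\cat{Set}$, and Di Liberti and Ye~\cite{DY} describe
fragments of geometric logic through operations on models, such as products and
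ultraproducts. Several of our arguments adapt known ideas. Ordinary topologies were used
to study localisations of locally presentable categories by Day and Street~\cite{DS}. Our
proof of fullness is in the spirit of Makkai's treatment of regular categories through the
products and filtered colimits of their models~\cite{Makkai90}, and obstructions to
embedding a single topos fully into a presheaf category were studied in~\cite{Makkai82}.
The set-theoretic step in the converse rests on an argument of Kunen and Prikry~\cite{KP}.

The paper is arranged as follows. In Section~\ref{sec:points} we translate the two
commutation conditions into finiteness conditions on weights, and attach an ordinary
Grothendieck topology to each small $\Phi$-exact category. Section~\ref{sec:embedding}
contains the embedding theorem, and Section~\ref{sec:converse} its converse. In
Section~\ref{sec:examples} we work out what the results say over particular bases, and
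give the two counterexamples. An Appendix constructs the Boolean algebras used in
Section~\ref{sec:converse}.

\section{Points, covers and models}\label{sec:points}

In this section we set up a passage from enriched to ordinary data. We keep the
conventions of~\cite{GL}, whose results we quote by their numbers in the arXiv version.
So $\V$ is locally finitely presentable as a closed category~\cite{Kelly}, with unit $I$;
categories, functors and limits are enriched unless described otherwise; and \emph{lex}
means finite-limit preserving. A \emph{presheaf category} is one of the form $[\A,\V]$
with $\A$ small. We write $\V_f$ for the finitely presentable objects of $\V$. They form a
strong generator of the underlying category $\V_0$, and finite limits commute with filtered
colimits in $\V$.

A \emph{lex-weight} is a presheaf $\phi\colon\K^\op\to\V$ on a small finitely complete
category. For a class $\Phi$ of these, a \emph{$\Phi$-lex-colimit} is a colimit
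$\phi\star D$ with $\phi\in\Phi$ and $D$ lex. For $\K$ small and finitely complete,
$\Phi_l\K$ is the closure of the representables $Yk$ in $[\K^\op,\V]$ under finite limits and
$\Phi$-lex-colimits, and $\Phi^\ast$ is the class of presheaves lying in some $\Phi_l\K$. We
use the following facts from Propositions~3.4 and~3.5 and Theorem~4.1 of~\cite{GL}.
\begin{enumerate}
\item[(F1)] A small finitely complete $\C$ is $\Phi$-exact just when $\C\to\Phi_l\C$ has a lex
left adjoint $L$; and then $L\psi=\psi\star 1_\C$.
\item[(F2)] A $\Phi$-exact category has $\Phi^\ast$-lex-colimits. These are preserved by every
\emph{$\Phi$-exact functor}, meaning a lex functor between $\Phi$-exact categories which
preserves $\Phi$-lex-colimits.
\item[(F3)] A $\V$-topos is $\Phi$-exact, and so is any full subcategory of it closed under
finite limits and $\Phi$-lex-colimits.
\end{enumerate}
By a \emph{model} of a $\Phi$-exact $\C$ we mean a $\Phi$-exact functor $\C\to\V$.

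We call a map $G\to v$ in $\V$ a \emph{$G$-element} of $v$, and a \emph{point} if $G=I$. The
set of points of $v$ is written $v_0$, and for a $\V$-valued functor $F$ we write $F_0$ for
the ordinary set-valued functor $k\mapsto (Fk)_0$. The first lemma is essentially contained
in~\cite{Kelly}.

\begin{Lemma}\label{lem:lex}
Let $\K$ be small and finitely complete.
\begin{enumerate}
\item If $N\colon\K_0\to\cat{Set}$ is lex, then the colimit $\tilde N$ of the representables
$\K(k,\thg)$, taken over the elements of $N$, is lex, and $\tilde N_0\cong N$.
\item Every lex $M\colon\K\to\V$ is of this form, with $N=M_0$.
\item For such an $M$, the functor $(\thg)\star M\colon[\K^\op,\V]\to\V$ is lex, and
$(F\star M)_0\cong F_0\star M_0$. In particular, each point of $F\star M$ is represented by a
pair $(y,m)\in F_0(k)\times M_0(k)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The colimit in (1) is filtered, so commutes with finite limits and with $\V_0(I,\thg)$. For
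(2), the canonical map $\widetilde{M_0}\to M$ is bijective on points at every object. Taking
this object to be a cotensor $k^G$ with $G\in\V_f$, we see that it is bijective on
$G$-elements at $k$, and so is invertible. Now (3) follows, since $F\star M$ is the filtered
colimit of the $Fk$.
\end{proof}

We say that $\Phi$ \emph{commutes with non-empty products} if, for every non-empty small set
$S$, the product functor $\V^S\to\V$ is $\Phi$-exact. Explicitly, this asks that
\[
\textstyle\phi\star\prod_s N_s\longrightarrow\prod_s(\phi\star N_s)
\]
be invertible for all $\phi\colon\K^\op\to\V$ in $\Phi$ and all lex $N_s\colon\K\to\V$. Likewise
$\Phi$ \emph{commutes with ultraproducts} if, for every ultrafilter $\U$ on a small set $S$, the
lex functor $\prod_\U=\colim_{T\in\U}\prod_{s\in T}\colon\V^S\to\V$ is $\Phi$-exact.

For elements $x,y$ of a presheaf of sets, write $x\le y$ when $x$ is a restriction of $y$. The
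presheaf is \emph{finitely generated} if there are finitely many elements such that every
element lies below one of them, and \emph{cyclic} if there is one element above all others.

\begin{Prop}\label{prop:finite}
Let $\Phi$ be a class of lex-weights.
\begin{enumerate}
\item $\Phi$ commutes with ultraproducts if and only if $\psi_0$ is finitely generated for every
$\psi\in\Phi^\ast$.
\item $\Phi$ commutes with non-empty products if and only if $\psi_0$ is empty or cyclic for every
$\psi\in\Phi^\ast$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $\Pi\colon\V^S\to\V$ for a product or ultraproduct functor. Given a lex
$N\colon\K\to\V^S$, let $\theta_\psi\colon\psi\star\Pi N\to\Pi(\psi\star N)$ be the comparison
map. It is natural in $\psi\in\Phi_l\K$, its domain and codomain are lex functors of $\psi$, and
it is invertible when $\psi$ is representable.

Suppose that $\Pi$ is always $\Phi$-exact, so that each $\theta_\psi$ is invertible by (F2).
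Given $\psi$ with $\psi_0$ non-empty, let $S$ be the set of its elements $x\in\psi_0(k_x)$, and let
$N_x=\K(k_x,\thg)$. Then $\psi\star N_x=\psi(k_x)$, and the family $(x)_{x\in S}$ gives a point of
$\Pi(\psi\star N)$. Lift it along $\theta_\psi$ and represent the lift by a pair $(y,n)$. In the
product case we find that $x\le y$ for all $x$, so that $\psi_0$ is cyclic. In the ultraproduct
case we find that $x\le y$ for $\U$-almost all $x$. But if $\psi_0$ were not finitely generated,
we could choose $\U$ to contain every set $\{x\mid x\not\le y\}$.

Conversely, assume the condition on the $\psi_0$. A point of $\Pi(\psi\star N)$ is represented by a
family of pairs $(y_s,n_s)$, and we may take each $y_s$ to be one of the generators. After passing
to a set in $\U$ in the ultraproduct case, we may take $y_s$ to be independent of $s$. Hence every
$\theta_\psi$ is surjective on points. Suppose that two points, represented by $(y,n)$ and
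$(y',n')$, have the same image. The pullback $\chi=Yk\times_\psi Yk'$ of $y$ and $y'$ lies in
$\Phi_l\K$, and $(n,n')$ is a point of $\Pi(\chi\star N)$. It lifts to a point of
$\chi\star\Pi N$ with projections $n$ and $n'$, so the two points were equal. Thus $\theta_\psi$
is bijective on points for every $\psi$. Applying this to the $\psi^G$ with $G\in\V_f$ shows that
$\theta_\psi$ is invertible.
\end{proof}

In particular, commutation with non-empty products implies commutation with ultraproducts.

Now let $\C$ be small and $\Phi$-exact. A \emph{cover} is a map $f\colon\psi\to Yc$ in $\Phi_l\C$
which is inverted by $L$. A presheaf $X\colon\C^\op\to\V$ is a \emph{sheaf} if
$X(c)\to[\C^\op,\V](\psi,X)$ is invertible for every cover. Sheaves are closed under cotensors. By
(F2), $\D(E\thg,d)$ is a sheaf for every $\Phi$-exact $E\colon\C\to\D$ and $d\in\D$; in particular,
representables are sheaves.

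For a cover $f$, let $R_f$ be the image of $f_0\colon\psi_0\to\C_0(\thg,c)$. As $L$ is lex, these
sieves are stable under pullback. Let $j$ be the Grothendieck topology they generate on the
ordinary category $\C_0$. We stress that $j$ need not be subcanonical, and that the sheaves just
defined are not described as $j$-sheaves. The topology serves to construct models.

\begin{Lemma}\label{lem:models}
For each cover $f$ and each $G\in\V_f$, the map $(f^G)_0$ is inverted by $j$-sheafification.
Consequently, if $N\colon\C_0\to\cat{Set}$ is lex and sends $j$-covering sieves to jointly surjective
families, then $\tilde N$ is a model.
\end{Lemma}
\begin{proof}
If $h$ is any map of $\Phi_l\C$ inverted by $L$, then its pullback along a map from a representable
is a cover, and so $h_0$ is $j$-locally surjective. This applies to $f^G$ and to its diagonal, which
proves the first claim. By Lemma~\ref{lem:lex} we have $\V_0(G,f\star\tilde N)\cong(f^G)_0\star N$,
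which is therefore a bijection. So $(\thg)\star\tilde N$ inverts all covers. Finally, for
$\phi\in\Phi$ and lex $D$, it sends the cover $\phi\star YD\to Y(\phi\star D)$ to the comparison map
$\phi\star\tilde ND\to\tilde N(\phi\star D)$.
\end{proof}

We need one family of $\V$-toposes. For a complete Boolean algebra $B$, let $\Sh_\V(B)$ be the full
subcategory of $[B^\op,\V]$ on those $F$ for which each $\V_0(G,F\thg)$ with $G\in\V_f$ is a sheaf
for the canonical topology. The plus construction is a filtered colimit of limits. So it defines a
lex endofunctor of $[B^\op,\V]$ which commutes with each $\V_0(G,\thg)$. Applied twice, it gives a
pointed endofunctor $(T,\eta)$ with $\eta T$ and $T\eta$ invertible and with $\Sh_\V(B)$ as its
fixed objects, as one checks on $G$-elements. Hence $\Sh_\V(B)$ is a $\V$-topos, and sheafification
commutes with taking $G$-elements.

We write $\Delta\colon\V\to\Sh_\V(B)$ for the constant sheaf functor, which is lex and cocontinuous.
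A \emph{partition} is a family $(b_s)_{s\in S}$ of pairwise disjoint, possibly zero, elements of $B$
with join $1$. It decomposes $\Sh_\V(B)$ as the product of the $\Sh_\V({\downarrow}b_s)$. So it
determines a lex and cocontinuous functor $\V^S\to\Sh_\V(B)$, sending $(v_s)$ to the sheaf $\mix{v_s}$
whose restriction to each $b_s$ is constant at $v_s$.

\section{The embedding theorem}\label{sec:embedding}

The topology $j$ records only what a cover does to points. To recover enriched information from it,
we need the points of an object, or some substitute for them, to have enough control over $\V$. Call
$P\in\V_f$ \emph{$\Phi$-projective} if $[P,\thg]\colon\V\to\V$ is $\Phi$-exact; the unit $I$ is always
so. We say that $\V$ is \emph{tame for $\Phi$} if one of the following holds.
\begin{enumerate}
\item[(T1)] $\V_0$ has a finite separating family of finitely presentable objects; and, for all
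$u,v\in\V$, no proper subobject of $u\otimes v$ contains the images of all the maps
$u\otimes I\to u\otimes v$ and $I\otimes v\to u\otimes v$ induced by points of $v$ and $u$.
\item[(T2)] The $\Phi$-projective objects form a strong generator of $\V_0$.
\end{enumerate}
Condition (T2) holds for every $\Phi$ if $I$ is a strong generator, as in $\cat{Set}$, in $\cat{Ab}$,
and in modules over any commutative ring. Condition (T1) holds in the cartesian closed categories
$\cat{Pos}$, $\cat{Gpd}$, $\cat{Cat}$ and $n\text-\cat{Cat}$ for finite $n$. Indeed, the generic cell of
top dimension is separating, and a cell $(\alpha,\beta)$ of a product is the composite of a cell
$(\alpha,1)$ with a cell $(1,\beta)$, where $1$ denotes an iterated identity on an object. So all these
bases are tame for every $\Phi$.

\begin{Thm}\label{thm:embedding}
Let $\Phi$ be a class of lex-weights for which $\V$ is tame, and let $\C$ be a small $\Phi$-exact category.
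\begin{enumerate}
\item There is a conservative $\Phi$-exact functor $\C\to\Sh_\V(B)$ for some complete Boolean algebra $B$.
\item If $\Phi$ commutes with ultraproducts, there is a conservative $\Phi$-exact functor $\C\to\V^S$ for
some small set $S$.
\item If $\Phi$ commutes with non-empty products, there is a small category $\M$ of models for which
evaluation $\C\to[\M,\V]$ is a full $\Phi$-exact embedding.
\end{enumerate}
\end{Thm}

All three parts depend on the next result. Given a monomorphism $A\rightarrowtail X$ of presheaves on
$\C$ and a $G$-element $z\colon G\to X(c)$, let $S_z$ be the sieve of those $g\colon e\to c$ in $\C_0$ for
which $X(g)z$ factors through $A(e)$.

\begin{Prop}\label{prop:dense}
Let $\V$ be tame for $\Phi$, and let $A\rightarrowtail X$ be a monomorphism of sheaves on $\C$. If $S_z$ is
$j$-covering for all $G\in\V_f$ and all $z\colon G\to X(c)$, then $A=X$.
\end{Prop}
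\begin{proof}
The sieves $R_f$ are stable under pullback and generate $j$. So an inclusion of presheaves of sets on
$\C_0$ is $j$-closed as soon as it is closed with respect to them.

Consider $z\colon G\to X(c)$ and a cover $f\colon\psi\to Yc$ with $R_f\subseteq S_z$. The composite
$\psi\to Yc\to X^G$ has components which transpose to maps
\[
w_e\colon\psi(e)\otimes G\longrightarrow X(e).
\]
We make two observations.

(a) \emph{If each $w_e$ factors through $A(e)$, then $z$ factors through $A(c)$.} For we then have a map
$\psi\to A^G$. It extends along $f$ since $A^G$ is a sheaf, and the extension is $z$ since $X^G$ is a sheaf.

(b) \emph{If $P$ is $\Phi$-projective, the restriction of $w_e$ along any $P\to\psi(e)$ factors through
$A(e)$.} Indeed, (F2) gives
\[
[P,\psi(e)]\cong[P,\psi\star\C(e,\thg)]\cong\psi\star[P,\C(e,\thg)].
\]
By Lemma~\ref{lem:lex}, each $P$-element of $\psi(e)$ therefore factors as $P\to\C(e,k)\to\psi(e)$, where the
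second map is a component of some $y\colon Yk\to\psi$. As $fy\in R_f\subseteq S_z$, the composite
$Yk\to\psi\to X^G$ factors through $A^G$, and (b) follows.

Suppose that (T2) holds. By (b), the pullback of $[G,A(e)]\rightarrowtail[G,X(e)]$ to $\psi(e)$ contains all
elements with $\Phi$-projective domain, and so is the whole of $\psi(e)$. By (a), then, $(A^G)_0$ is $j$-closed
in $(X^G)_0$. It is $j$-dense by hypothesis, so the two are equal for all $G\in\V_f$, and $A=X$.

Suppose instead that (T1) holds. Let $Z_G\subseteq(X^G)_0$ consist of those $z\colon G\to X(c)$ which send every
point of $G$ into $A(c)$. If the $z$ above lies in $Z_G$, then $w_e$ lands in $A(e)$ on each copy of
$\psi(e)\otimes I$. By (b) it also does so on each copy of $I\otimes G$. By (T1) it factors through $A(e)$, and so
(a) applies. Thus $(A^G)_0$ is both closed and dense in $Z_G$, and equals it. Since $\V_f$ is a strong generator,
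we conclude that
\begin{equation}\label{eq:full}
\text{any map $v\to X(c)$ sending all points into $A(c)$ factors through $A(c)$.}
\end{equation}
Now take $G=I$ and $z$ arbitrary. By (b) and~\eqref{eq:full}, each $w_e$ factors through $A(e)$. So $A_0$ is closed
and dense in $X_0$, whence $A_0=X_0$. Applying~\eqref{eq:full} to the identity of $X(c)$ gives $A=X$.
\end{proof}

\begin{Cor}\label{cor:conservative}
Let $\V$ be tame for $\Phi$, and let $M\colon\C\to\D$ be lex. If every monomorphism inverted by $M$ generates a
$j$-covering sieve, then $M$ is conservative.
\end{Cor}
\begin{proof}
Let $M$ invert a monomorphism $h\colon a\to c$, and consider $Ya\rightarrowtail Yc$. A $G$-element $z$ of $\C(e,c)$
is a map $e\to c^G$, and $S_z$ is generated by the pullback of $h^G$ along it. This is a monomorphism inverted by
$M$, so $S_z$ is covering, and $h$ is invertible by Proposition~\ref{prop:dense}. If $M$ inverts an arbitrary map,
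this applies first to its diagonal, and then to the map itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
For (1) we use Barr's covering theorem~\cite[\S IX.9]{MM}. It provides a complete Boolean algebra $B$ and a lex
$N\colon\C_0\to\Sh(B)$ such that a sieve is $j$-covering just when $N$ sends it to an epimorphic family. For
$b\in B$, apply Lemma~\ref{lem:lex}(1) to $N(\thg)(b)$. The resulting functors assemble into a lex
$M\colon\C\to[B^\op,\V]$. The presheaf of $G$-elements of $Mc$ is $N(c^G)$, so $M$ lands in $\Sh_\V(B)$. A colimit
$F\star M$ in $\Sh_\V(B)$ is the sheafification of the pointwise one, so by Lemma~\ref{lem:lex}(3) its sheaf of
$G$-elements is $(F^G)_0\star N$. Hence $(\thg)\star M$ inverts covers, by Lemma~\ref{lem:models}, and $M$ is
$\Phi$-exact. It is conservative by Corollary~\ref{cor:conservative}.

In case (2), each $R_f$ is finitely generated, by Proposition~\ref{prop:finite}. So $j$ is generated by finite
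families. Deligne's theorem~\cite[\S IX.11]{MM} then says that each non-covering sieve is sent to a non-surjective
family by some lex $\C_0\to\cat{Set}$ which sends covering sieves to surjective ones. With Lemma~\ref{lem:models}, we
obtain a small set $\Ss$ of models such that
\begin{equation}\label{eq:detect}
\parbox{0.8\textwidth}{a sieve is $j$-covering whenever $M_0$ sends it to a jointly surjective family for every
$M\in\Ss$.}
\end{equation}
By Corollary~\ref{cor:conservative}, the induced functor $\C\to\V^{\Ss}$ is conservative.

In case (3), we have $\Ss$ as in (2). Each $M\in\Ss$ is a filtered colimit of representables, and so, by
\cite[Theorem~1.5]{AR}, a colimit of representables over a directed poset. Fix these presentations, and an infinite
cardinal $\lambda$ bounding their sizes. Let $\M$ be the closure of $\Ss$ in $[\C,\V]$ under non-empty products with at
most $\lambda$ factors, directed colimits of size at most $\lambda$, and cotensors by $\Phi$-projective objects. Then $\M$
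is small and consists of models. The evaluation functor $E\colon\C\to[\M,\V]$ is $\Phi$-exact and conservative, and so,
being lex, is faithful on morphisms.

Fix $d\in\C$, and let $X$ be the sheaf $[\M,\V](E\thg,Ed)$. We must show that $Yd\to X$ is invertible. On $G$-elements
it is the action of $E$ on morphisms into $d^G$, so it is a monomorphism. We apply Proposition~\ref{prop:dense}. After
replacing $d$ by $d^G$, it is enough to show that, for every $\alpha\colon Ec\to Ed$, the sieve
\[
S_\alpha=\{\,g\colon e\to c\mid \alpha\circ Eg=Es\text{ for some }s\colon e\to d\,\}
\]
is covering. By~\eqref{eq:detect}, we need only show that each point $m$ of $Mc$, for $M\in\Ss$, comes from a member of
$S_\alpha$.

Write $M=\colim_{i\in D}\C(e_i,\thg)$, with transition maps $t_{li}\colon e_l\to e_i$ for $l\ge i$ and canonical points
$m_i$ of $Me_i$. The point $(m,\alpha_Mm)$ of $M(c\times d)$ is represented at some stage. So, after passing to a tail of
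$D$, we have compatible maps $g_i\colon e_i\to c$ and $s_i\colon e_i\to d$ with
\[
M(g_i)m_i=m\qquad\text{and}\qquad M(s_i)m_i=\alpha_Mm.
\]
It suffices to find an $i$ with $\alpha\circ Eg_i=Es_i$. We claim first that, for each $G\in\V_f$, there is an $i$ with
\begin{equation}\label{eq:claim}
\alpha_N\,N(g_i)\,n=N(s_i)\,n\qquad\text{for all $N\in\M$ and $n\colon G\to Ne_i$.}
\end{equation}
Suppose not, and choose a counterexample $(N_i,n_i)$ for each $i$. Put $N^i=\prod_{l\ge i}N_l$, and let
$N=\colim_iN^i$, the colimit being taken along the projections. All of these lie in $\M$. Let
$n^i\colon G\to N^ie_i$ have components $N_l(t_{li})n_l$, and let $\bar n^i$ be its image in $Ne_i$. The $\bar n^i$ are
compatible, and so define a $G$-element of $\lim_iNe_i\cong\M(M,N)$. Enriched naturality of $\alpha$, at this
$G$-element and at the point $m$, gives
\[
\alpha_N\,N(g_i)\,\bar n^i=N(s_i)\,\bar n^i.
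\]
Fix $i$. By naturality of $\alpha$ along $N^i\to N$, the $G$-elements $\alpha_{N^i}N^i(g_i)n^i$ and $N^i(s_i)n^i$ of
$N^id$ become equal in $Nd$. As $G$ is finitely presentable, they become equal in some $N^ld$. Projecting to $N_ld$, we get
$\alpha_{N_l}N_l(g_l)n_l=N_l(s_l)n_l$, contrary to the choice of $n_l$. This proves the claim.

If~\eqref{eq:claim} holds at $i$, it holds at all $l\ge i$. So under (T1) we can choose one $i$ which serves for the
whole finite separating family, and then $\alpha\circ Eg_i=Es_i$. Under (T2), choose $i$ which serves for $G=I$. If $P$ is
$\Phi$-projective, then a $P$-element of $Ne_i$ is a point of $N^Pe_i$, where $N^P\in\M$ and
$\alpha_{N^P}=[P,\alpha_N]$. So the same $i$ serves for every such $P$, and again $\alpha\circ Eg_i=Es_i$.
\end{proof}

By (F3), part (3) is also a characterisation. Under its hypotheses, a small category with finite limits and
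$\Phi$-lex-colimits is $\Phi$-exact if and only if it has a full embedding into a presheaf category preserving them.

\section{The converse}\label{sec:converse}

We now show that the commutation conditions cannot be weakened. In this section $\Phi$ is a small set. Some such
restriction is needed to ensure a supply of small $\Phi$-exact categories: over $\cat{Set}$, only the trivial one is
exact for all small coproducts.

\begin{Thm}\label{thm:main}
Let $\V$ be one of $\cat{Set}$, $\cat{Pos}$, $\cat{Gpd}$, $\cat{Cat}$, $n\text-\cat{Cat}$ and $\cat{Ab}$, and let $\Phi$
be a small set of lex-weights. The following are equivalent:
\begin{enumerate}
\item[(1)] every small $\Phi$-exact category admits a full $\Phi$-exact embedding into a presheaf category;
\item[(2)] $\Phi$ commutes with non-empty products;
\item[(3)] $\psi_0$ is empty or cyclic for every $\psi\in\Phi^\ast$.
\end{enumerate}
If $\V$ is not $\cat{Ab}$, the following are also equivalent:
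\begin{enumerate}
\item[(1$'$)] every small $\Phi$-exact category admits a conservative $\Phi$-exact functor into a presheaf category;
\item[(2$'$)] $\Phi$ commutes with ultraproducts;
\item[(3$'$)] $\psi_0$ is finitely generated for every $\psi\in\Phi^\ast$.
\end{enumerate}
\end{Thm}

In view of Proposition~\ref{prop:finite} and Theorem~\ref{thm:embedding}, it remains to prove that (1) implies (3) and
that (1$'$) implies (3$'$). This is done in Propositions~\ref{prop:nopoints}, \ref{prop:notfull} and~\ref{prop:ab}. The
counterexamples will be subcategories of $\Sh_\V(B)$, and each of their models will give rise to filters in $B$. We allow
a filter to be \emph{improper}, that is, to contain $0$. For an infinite regular cardinal $\mu$, call a filter $\F$
\emph{$\mu$-bounded} if for every partition $(b_\xi)_{\xi<\mu}$ there is some $\eta<\mu$ with
$\bigvee_{\xi<\eta}b_\xi\in\F$. Proposition~\ref{prop:boolean} in the Appendix provides a non-degenerate atomless complete
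Boolean algebra $B_\mu$ in which \emph{every $\mu$-bounded filter is improper}.

Fix $\phi\colon\K^\op\to\V$ in $\Phi^\ast$ and a non-degenerate complete Boolean algebra $B$. Let $\W$ be a small set of
objects of $\V$ containing $I$, the hom-objects of $\K$, and any further objects named in the proofs below. Let $\C_B$ be
the closure in $\Sh_\V(B)$, under finite limits and $\Phi$-lex-colimits, of the sheaves $\mix{v_s}$ for all partitions and
all $v_s\in\W$. As $\Phi$ is a small set, $\C_B$ is small. It is $\Phi$-exact by (F3), and closed under
$\Phi^\ast$-lex-colimits by (F2).

For $x\in\phi_0(k')$ and $y\in\phi_0(k)$, let $U(x,y)\to I$ be the pullback of $y\colon\K(k',k)\to\phi(k')$ along
$x\colon I\to\phi(k')$.

\begin{Lemma}\label{lem:key}
Let $M$ be a model of $\C_B$ and $m$ a point of $M(\Delta I)$. For every partition $(b_s)$ and every family of elements
$x_s\in\phi_0(k_s)$, there is an element $y$ of $\phi_0$ such that $m$ lifts along $M\mix{U(x_s,y)}\to M(\Delta I)$.
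\end{Lemma}
\begin{proof}
The functor $D\colon\K\to\C_B$ given by $Dk=\mix{\K(k_s,k)}$ is lex, and $\phi\star D=\mix{\phi(k_s)}$. The $x_s$ give a map
$x\colon\Delta I\to\phi\star D$. Now $M(x)m$ is a point of $M(\phi\star D)\cong\phi\star MD$. By Lemma~\ref{lem:lex}, it comes
from a point of $MDk$ by way of the coprojection $Dk\to\phi\star D$ at some $y\in\phi_0(k)$. The pullback of this coprojection
along $x$ is $\mix{U(x_s,y)}$, and $M$ preserves it.
\end{proof}

We shall use the fact that a presheaf of sets, or an additive presheaf, which is not finitely generated is the union of an
increasing chain of proper subobjects indexed by an infinite regular cardinal. To see this, enumerate a generating set of
least cardinality $\kappa$ in order type $\kappa$, take the subobjects generated by its initial segments, and pass to a
cofinal subchain.

We treat the cartesian bases first. All we use about them is the following condition.
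\begin{enumerate}
\item[(C)] The monoidal structure of $\V$ is cartesian, every object without points is initial, and some object has two
distinct points.
\end{enumerate}
Under (C), the initial object $0$ has no points, and the only subobjects of $1$ are $0$ and $1$. Hence the subobjects of $1$
in $\Sh_\V(B)$ are the sheaves $\hat u$, for $u\in B$, with $\hat u(b)=1$ if $b\le u$ and $\hat u(b)=0$ otherwise. As $\hat u$
is $\mix{1,0}$ for the partition $(u,\neg u)$, it lies in $\C_B$. Each model $M$ of $\C_B$ determines a filter
\[
\F_M=\{\,u\in B\mid M\hat u\text{ has a point}\,\}.
\]
Now $U(x,y)$ is initial unless $x\le y$. So $\mix{U(x_s,y)}$ admits a map to $\hat u$, where
$u=\bigvee\{b_s\mid x_s\le y\}$. Lemma~\ref{lem:key} therefore says that, for every partition $(b_s)$ and family $(x_s)$,
\begin{equation}\label{eq:filter}
\textstyle\bigvee\{\,b_s\mid x_s\le y\,\}\in\F_M\qquad\text{for some element $y$ of $\phi_0$.}
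\end{equation}

\begin{Prop}\label{prop:nopoints}
Let $\V$ satisfy \textup{(C)}. If $\phi_0$ is not finitely generated, then for some $\mu$ there is no conservative
$\Phi$-exact functor from $\C_{B_\mu}$ to a presheaf category.
\end{Prop}
\begin{proof}
Write $\phi_0$ as the union of a chain $(X_\xi)_{\xi<\mu}$ of proper subpresheaves, with $\mu$ infinite and regular, and choose
elements $x_\xi\notin X_\xi$. Let $M$ be a model of $\C_{B_\mu}$. Given a partition $(b_\xi)_{\xi<\mu}$, take $y$ as
in~\eqref{eq:filter}, and $\eta$ with $y\in X_\eta$. Then $x_\xi\le y$ implies $\xi<\eta$. So $\F_M$ is $\mu$-bounded, and
hence improper. Thus every model inverts the non-invertible map $\hat0\to1$. So does every $\Phi$-exact functor into a presheaf
category, since its components are models.
\end{proof}

\begin{Prop}\label{prop:notfull}
Let $\V$ satisfy \textup{(C)}, and let $B$ be atomless. If $\phi_0$ is finitely generated, but neither empty nor cyclic, then
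$\C_B$ has no full $\Phi$-exact embedding into a presheaf category.
\end{Prop}
\begin{proof}
A minimal generating set of $\phi_0$ contains two distinct elements $x$ and $x'$, and by minimality they have no common upper
bound. Applying~\eqref{eq:filter} to these and the partition $(u,\neg u)$, we see that each $\F_M$ is either an ultrafilter or
improper.

Suppose that $H\colon\C_B\to[\A,\V]$ is a full $\Phi$-exact embedding, with components $M_a$ and associated filters $\F_a$. As $H$
does not invert $\hat0\to1$, some $\F_a$ is an ultrafilter $\U$. Choose $v\in\V$ with two distinct points, and let
$p,q\colon1\to\Delta v$ be the induced maps. Their equaliser is $\hat0$, so $M_ap=M_aq$ just when $\F_a$ is improper. Define a
point of $M_a(\Delta v)$ by
\[
\sigma_a=\begin{cases}M_ap&\text{if }\F_a=\U,\\ M_aq&\text{otherwise.}\end{cases}
\]
We claim that $\sigma$ is a natural transformation $H1\to H(\Delta v)$. The naturality condition at $(a,a')$ is an equation
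between maps out of $\A(a,a')$, so is trivial if that object is initial. Otherwise $\A(a,a')$ has a point, so that
$\F_a\subseteq\F_{a'}$. Then either $\F_a=\F_{a'}$ or $\F_{a'}$ is improper. In both cases $\sigma$ agrees at $a$ and $a'$ with
the same one of $Hp$ and $Hq$, and the condition follows.

By fullness, $\sigma=Ht$ for some $t\colon1\to\Delta v$. Let $\hat u$ be the equaliser of $t$ and $p$. Then $u\in\F_a$ just when
$\F_a$ is $\U$ or is improper. In particular $u\in\U$, so $u\neq0$. As $B$ is atomless, there is a non-zero $u'\le u$ with
$u'\notin\U$. Now $u'\in\F_a$ only when $\F_a$ is improper. So $H$ inverts the non-invertible map $\hat0\to\hat u'$, a
contradiction.
\end{proof}

These two propositions prove Theorem~\ref{thm:main} for the cartesian bases. In the additive case there are no non-trivial
subobjects of $1$, and we use ideals of $\Z$ instead.

\begin{Prop}\label{prop:ab}
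Let $\V=\cat{Ab}$. If $\phi_0$ is not cyclic, then for some $\mu$ there is no full $\Phi$-exact embedding of $\C_{B_\mu}$ into a
presheaf category.
\end{Prop}
\begin{proof}
Since $\K$ has finite direct sums, an additive presheaf on it which is generated by finitely many elements is generated by one, and
then has cyclic underlying presheaf. So $\phi$ is the union of a chain $(\phi_\xi)_{\xi<\mu}$ of proper additive subfunctors, with
$\mu$ infinite and regular. Choose $x_\xi\in\phi(k_\xi)\setminus\phi_\xi(k_\xi)$, and let $\mathfrak a_\xi$ be the proper ideal
$\{r\in\Z\mid rx_\xi\in\phi_\xi(k_\xi)\}$. Take $B=B_\mu$.

For an ideal $\mathfrak a$ and $u\in B$, let $P(\mathfrak a,u)\subseteq\Delta\Z$ be $\mix{\Z,\mathfrak a}$ for the partition
$(u,\neg u)$. This preserves finite meets in $u$. So, given a model $M$ and $m\in M(\Delta\Z)$, we have a filter
\[
\F(\mathfrak a)=\{\,u\in B\mid m\in MP(\mathfrak a,u)\,\},
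\]
which is improper just when $m\in M(\Delta\mathfrak a)$. Note that if $y$ lies in $\phi_\eta$, then every $r$ in the image of
$U(x,y)\to\Z$ has $rx$ in $\phi_\eta$.

Suppose first that $\mu$ is uncountable. As $\Z$ has only countably many ideals, we may pass to a cofinal subchain and assume that
all $\mathfrak a_\xi$ are one ideal $\mathfrak a$. Given a partition $(b_\xi)$, take $y$ as in Lemma~\ref{lem:key}, and $\eta$ with $y$
in $\phi_\eta$. Then $\mix{U(x_\xi,y)}\to\Delta\Z$ factors through $P(\mathfrak a,\bigvee_{\xi<\eta}b_\xi)$. So $\F(\mathfrak a)$ is
$\mu$-bounded, and hence improper. As $m$ was arbitrary, every model inverts $\Delta\mathfrak a\to\Delta\Z$, and there is not even a
conservative $\Phi$-exact functor into a presheaf category.

Suppose now that $\mu=\omega$. Apply Lemma~\ref{lem:key} to the elements $x'_n=(x_0,\dots,x_n)$ of
$\phi(k_0\oplus\dots\oplus k_n)$. If $y$ lies in $\phi_\eta$ and $\eta\le i\le n$, then the image of $U(x'_n,y)\to\Z$ is contained in
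$\mathfrak a_i$. So for every partition $(b_n)_{n<\omega}$ we have
\begin{equation}\label{eq:tail}
\textstyle\bigvee_{n<i}b_n\in\F(\mathfrak a_i)\qquad\text{for all sufficiently large $i$.}
\end{equation}
We claim that $\F(\mathfrak a_i)$ is improper for all but finitely many $i$. If not, extend infinitely many of them to ultrafilters
$\U_i$. An ultrafilter occurring infinitely often would be $\omega$-bounded by~\eqref{eq:tail}, which is impossible. So infinitely many
are distinct. We can therefore find an infinite set $\Lambda$ of positive indices and pairwise disjoint elements $b_i\in\U_i$ for
$i\in\Lambda$: repeatedly split the part of $1$ not yet used into two pieces, each lying in one of the remaining ultrafilters, and keep
in reserve a piece which lies in infinitely many. Complete the $b_i$ to a partition by taking $b_0$ to be the complement of their join
and all other $b_n$ to be $0$. For $i\in\Lambda$, the element $\bigvee_{n<i}b_n$ is disjoint from $b_i$, contradicting~\eqref{eq:tail}.
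This proves the claim.

Let $T=\bigoplus_i\Z/\mathfrak a_i$. Let $q_i\colon\Z\to T$ be the quotient map onto the $i$th summand, and $p_i\colon T\to T$ the
projection onto that summand. By the claim, for every model $M$ and every $m\in M(\Delta\Z)$, we have $M(\Delta q_i)m=0$ for almost all
$i$. So if $H$ is a $\Phi$-exact functor from $\C_B$ to a presheaf category, then $\sum_iH(\Delta q_i)$ is a well-defined map
$H(\Delta\Z)\to H(\Delta T)$. If $H$ is fully faithful, this map is $Ht$ for some $t\colon\Delta\Z\to\Delta T$, and
$\Delta p_i\circ t=\Delta q_i$ for all $i$. But $t$ is a section of a constant sheaf, so on some non-zero $b\in B$ it is given by an
element $\tau\in T$. Then $p_i\tau=q_i(1)\neq0$ for all $i$, which is impossible in a direct sum.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

The commutation conditions involve only the weights of $\Phi$ itself and only the category $\V$, so are usually easy to decide. We do
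this for the main bases, and then show that Theorem~\ref{thm:main} does not extend to all of them. As in~\cite[Proposition~7.1]{GL},
$\Phi\le\Psi$ means that all $\Psi$-exact categories and functors are $\Phi$-exact, or equivalently that $\Phi^\ast\subseteq\Psi^\ast$.

\subsection{Ordinary categories}
Let $\V=\cat{Set}$. Let $\Phi_{\mathrm{ex}}$, $\Phi_{\mathrm{lext}}$ and $\Phi_0$ be the sets of lex-weights for coequalisers of
equivalence relations, for finite coproducts, and for the initial object~\cite[Section~5]{GL}. The categories exact for
$\Phi_{\mathrm{ex}}\cup\Phi_{\mathrm{lext}}$ are the pretoposes.

\begin{Prop}\label{prop:set}
Let $\Phi$ be a small set of lex-weights over $\cat{Set}$. Then condition \textup{(1)} of Theorem~\ref{thm:main} holds if and only if
$\Phi\le\Phi_{\mathrm{ex}}\cup\Phi_0$, and condition \textup{(1$'$)} holds if and only if
$\Phi\le\Phi_{\mathrm{ex}}\cup\Phi_{\mathrm{lext}}$.
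\end{Prop}
\begin{proof}
Non-empty products of sets preserve surjections and the empty set, and ultraproducts preserve finite coproducts as well. This gives the
``if'' directions. Suppose that (3$'$) holds, and let $\psi\in\Phi_l\K$. There is an epimorphism $\sum_iYk_i\to\psi$ from a finite
coproduct. Its kernel-pair $R$ is the coproduct of the presheaves $Yk_i\times_\psi Yk_l$, which lie in $\Phi_l\K$ and so are finitely
generated. Thus $R$ is the image of a map between finite coproducts of representables, and $\psi$ is a quotient by $R$. Both therefore lie
in $(\Phi_{\mathrm{ex}}\cup\Phi_{\mathrm{lext}})_l\K$. If (3) holds and $\psi$ is non-empty, each of these coproducts may be taken to have a
single summand, and then $\psi\in(\Phi_{\mathrm{ex}})_l\K$.
\end{proof}

This settles the examples of~\cite[Section~5]{GL} given by small sets of weights. Regular and Barr-exact categories satisfy (1), as Barr
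showed. Lextensive, coherent and adhesive categories, and categories with effective unions, satisfy (1$'$) but not (1). For finite
coproducts, finite unions and pushouts along monomorphisms commute with ultraproducts of sets, whereas each of them can form the set $1+1$
from singletons and empty sets, and so fails to commute with binary products. Reflexive coequalisers do not satisfy even (1$'$), since an
ultraproduct of finite paths of unbounded length can be disconnected. Nor do countable filtered colimits, as an ultrapower of the chain of
finite ordinals shows.

\begin{Rk}
Over $\cat{Set}$, condition (1$'$) is also equivalent to the existence of full $\Phi$-exact embeddings into sheaves on topological spaces.
One direction follows by taking stalks. For the other, note that here each $R_f$ is the image of the cover $f$, so that $j$ is subcanonical.
By Lemma~\ref{lem:models}, $\C\to\Sh(\C,j)$ is a full $\Phi$-exact embedding. Under (2$'$) this topos has enough points, and Butz and
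Moerdijk~\cite{BM} show that any such topos admits a fully faithful inverse image functor into the sheaves on a space.
\end{Rk}

\subsection{Additive categories}
Let $\V=\cat{Ab}$, and let $\Phi_{\mathrm{ab}}$ consist of the lex-weight for cokernels. It commutes with products, since products of abelian
groups are exact. Conversely, suppose that $\Phi$ satisfies (3). Each $\psi\in\Phi_l\K$ is a quotient of a representable, and the kernel lies in
$\Phi_l\K$, so is again such a quotient. Hence $\psi$ is the cokernel of a map of representables. So (1) holds if and only if
$\Phi\le\Phi_{\mathrm{ab}}$: the Freyd--Mitchell theorem extends to no exact colimits beyond the finite ones.

More generally, let $\V$ be a symmetric monoidal finitary quasivariety, and let $\Phi$ consist of the lex-weight for coequalisers of
kernel-pairs. It is shown in~\cite[Section~4]{LT} that regular epimorphisms in $\V$ are stable under products, and under cotensors by the
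finitely presentable projectives, which form a strong generator. So (T2) holds, and Theorem~\ref{thm:embedding}(3) is in this case a form of
the embedding theorem of Lack and Tendas.

\subsection{Regular and exact $2$-categories}
Let $\V=\cat{Cat}$. Bourke and Garner~\cite{BG} consider the three factorisation systems on $\cat{Cat}$ whose left classes consist of the
functors surjective on objects, bijective on objects, and bijective on objects and full. For each, they define notions of kernel, congruence
and quotient. Their regular $2$-categories are those which are exact for quotients of kernels, and their exact $2$-categories are those which
are exact for quotients of congruences. In $\cat{Cat}$ itself every congruence is a kernel, and the quotient of the kernel of a functor is the
middle object of its factorisation. Kernels are limits, and both classes of each factorisation system are closed under products. So all six sets
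of weights commute with products, and we obtain:

\begin{Cor}
Every small $2$-category which is regular or exact in one of the senses of~\textup{\cite{BG}} admits a full embedding into some
$[\A,\cat{Cat}]$ preserving finite limits and the relevant quotients.
\end{Cor}

If we add the lex-weights for finite coproducts to one of these sets, the result commutes with ultraproducts but not with binary products. So the
corresponding small $2$-categories have jointly conservative families of models in $\cat{Cat}$, but do not all embed fully into presheaf
$2$-categories.

\subsection{Arbitrary bases}
We show first that commutation with products is not always sufficient. Let $\V$ be the chain $0<h<1$ with its cartesian closed structure. Let $\K$
be the free finitely complete category on an object $x$, and let $\Phi$ consist of the weight $\phi=Yx+h\otimes Y1$. For lex $D\colon\K\to\V$ we
have $\phi\star D=Dx\vee h$. So $\Phi$ commutes with all products, including the empty one.

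The limit-preserving functor $[h,\thg]$ reflects $\V$ onto the full subcategory $\C=\{0,1\}$, and sends $h$ to $1$. So $\C$ is a small $\V$-topos,
and in particular $\Phi$-exact. The colimit in $\C$ of the diagram with $Dx=0$ is $[h,0\vee h]=1$. Any model $M$ therefore satisfies
$M0\vee h=1$, which forces $M0=1$. Thus every model inverts $0\to1$, and $\C$ has no conservative $\Phi$-exact functor into any presheaf category.

Nor is commutation with products always necessary. Let $\V$ be the chain $0<1$, which satisfies (T2), and let $\Phi$ consist of the lex-weight for
binary joins. This commutes with ultraproducts, so Theorem~\ref{thm:embedding}(2) applies. A conservative map of preorders which preserves meets is
fully faithful, so (1) holds. But joins do not commute with binary products, since $(0\vee1)\wedge(1\vee0)\neq(0\wedge1)\vee(1\wedge0)$.

\appendix
\section{Boolean algebras without bounded filters}

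We prove here the result used in Propositions~\ref{prop:nopoints} and~\ref{prop:ab}. The algebra is a collapsing algebra, in which $\mu$ and $\mu^+$
acquire the same cofinality. The second half of the proof transfers to it the argument by which Kunen and Prikry~\cite{KP} show that a
$\mu^+$-descendingly incomplete ultrafilter is $\mu$-descendingly incomplete when $\mu$ is regular. A related use of two cofinalities occurs in~\cite{KMM}.

\begin{Prop}\label{prop:boolean}
For every infinite regular cardinal $\mu$, there is a non-degenerate atomless complete Boolean algebra $B_\mu$ in which every $\mu$-bounded filter is
improper.
\end{Prop}
\begin{proof}
Let $B_\mu$ be the algebra of regular open sets of the space $(\mu\times\mu^+)^\omega$, the factors being discrete. It is clearly atomless. Write a
typical point as $(\alpha_n,\beta_n)_{n<\omega}$. By a \emph{name} we mean a locally constant function defined on a dense open subset. For a statement
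$\theta$ about finitely many names, let $\val\theta$ be the interior of the closure of the set where it holds. Conjunctions then become meets, and
pointwise implications become inequalities. A name $g$ with values in $\mu$ gives a partition $(\val{g=\xi})_{\xi<\mu}$. So if $\F$ is $\mu$-bounded, then
\begin{equation}\label{eq:bounded}
\text{each name $g$ with values in $\mu$ has $\val{g<\eta}\in\F$ for some $\eta<\mu$.}
\end{equation}

We first find a name $\gamma$ with values in $\mu^+$ such that $\val{\gamma>\beta}\in\F$ for all $\beta<\mu^+$. Given $\beta$, let $n(\beta)$ be the least
$n$ with $\beta_n>\beta$, and let $g_\beta=\max\{\alpha_n\mid n\le n(\beta)\}$. These are names. By~\eqref{eq:bounded} and the regularity of $\mu^+$, there
is one $\eta<\mu$ such that $\val{g_\beta<\eta}\in\F$ for unboundedly many $\beta$. Let $n^\ast$ be the least $n$ with $\alpha_n\ge\eta$, and let
$\gamma=\sup\{\beta_n\mid n<n^\ast\}$. These too are names. If $g_\beta<\eta$, then $n(\beta)<n^\ast$, and so $\gamma>\beta$. Hence
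$\val{\gamma>\beta}\in\F$ for unboundedly many $\beta$, and so for all.

Next, fix an injection $e_\delta\colon\delta\to\mu$ for each $\delta<\mu^+$. For $\beta<\mu^+$, apply~\eqref{eq:bounded} to the name which is
$e_\gamma(\beta)$ where $\beta<\gamma$, and is $0$ elsewhere. We obtain $\zeta(\beta)<\mu$ with
\[
\val{\beta<\gamma\text{ and }e_\gamma(\beta)<\zeta(\beta)}\in\F.
\]
Choose distinct ordinals $\beta^\xi$, for $\xi<\mu$, at which $\zeta(\beta^\xi)$ takes one and the same value $\zeta$. For each $\delta<\mu^+$, the set
\[
\{\,\xi<\mu\mid\beta^\xi<\delta\text{ and }e_\delta(\beta^\xi)<\zeta\,\}
\]
injects into $\zeta$. As $\mu$ is regular, it has an upper bound $r(\delta)<\mu$. Now $r(\gamma)$ is a name with values in $\mu$, and
$\val{r(\gamma)\ge\xi}\in\F$ for every $\xi<\mu$. But by~\eqref{eq:bounded} we also have $\val{r(\gamma)<\xi}\in\F$ for some $\xi<\mu$. Hence $0\in\F$.
\end{proof}

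\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{Barr86} M.~Barr, Representation of categories, \emph{J. Pure Appl. Algebra} 41 (1986), 113--137.

\bibitem{BG} J.~Bourke and R.~Garner, Two-dimensional regularity and exactness, \emph{J. Pure Appl. Algebra} 218 (2014), 1346--1371.

\bibitem{BM} C.~Butz and I.~Moerdijk, Topological representation of sheaf cohomology of sites, \emph{Compositio Math.} 118 (1999), 217--233.

\bibitem{Chi} D.~Chikhladze, Barr's embedding theorem for enriched categories, \emph{J. Pure Appl. Algebra} 215 (2011), 2148--2153.

\bibitem{DS} B.~Day and R.~Street, Localisation of locally presentable categories, \emph{J. Pure Appl. Algebra} 58 (1989), 227--233.

\bibitem{DY} I.~Di Liberti and L.~Ye, Logic and concepts in the $2$-category of topoi, arXiv:2504.16690.

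\bibitem{GL} R.~Garner and S.~Lack, Lex colimits, \emph{J. Pure Appl. Algebra} 216 (2012), 1372--1396; arXiv:1107.0778.

\bibitem{Kelly} G.~M. Kelly, Structures defined by finite limits in the enriched context I, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23 (1982), 3--42.

\bibitem{KMM} K.~Kunen, J.~van Mill and C.~F. Mills, On nowhere dense closed $P$-sets, \emph{Proc. Amer. Math. Soc.} 78 (1980), 119--123.

\bibitem{KP} K.~Kunen and K.~Prikry, On descendingly incomplete ultrafilters, \emph{J. Symbolic Logic} 36 (1971), 650--652.

\bibitem{LT} S.~Lack and G.~Tendas, Enriched regular theories, \emph{J. Pure Appl. Algebra} 224 (2020), 106268.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{Makkai82} M.~Makkai, Full continuous embeddings of toposes, \emph{Trans. Amer. Math. Soc.} 269 (1982), 167--196.

\bibitem{Makkai90} M.~Makkai, A theorem on Barr-exact categories, with an infinitary generalization, \emph{Ann. Pure Appl. Logic} 47 (1990), 225--268.

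\bibitem{MR} J.~Marqu\`es and L.~Reggio, Poset-enriched pretoposes and compact ordered spaces, arXiv:2508.09944.

\bibitem{Mitchell} B.~Mitchell, The full imbedding theorem, \emph{Amer. J. Math.} 86 (1964), 619--637.

\bibitem{Shulman} M.~Shulman, Exact completions and small sheaves, \emph{Theory Appl. Categ.} 27 (2012), 97--173.

\end{thebibliography}

\end{document}
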